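# On a residue proof of the N-elliptic localized solution formulas for the derivative nonlinear Schrödinger equation and their asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ling and Tang wrote the $N$-fold Darboux transforms of the elliptic solutions to the derivative nonlinear Schrödinger (DNLS) equation in two determinant forms and described their behavior as $t\to\pm\infty$. We give a short proof of these results, based on one scalar Baker–Akhiezer function on a torus. The residue theorem shows that this function is unique, that it produces a solution, and that the two forms agree. The asymptotics and the reflection symmetry follow from the uniqueness. No Lax pair is integrated, no Cauchy determinant is evaluated, and all types of background are treated together. The argument also shows that the solutions have no singularities, and it gives a remainder estimate valid on the whole $(x,t)$-plane.

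## 1. Introduction

This paper concerns localized waves on elliptic backgrounds for the DNLS equation

$$\mathrm i u_t+u_{xx}+2\mathrm i\,(|u|^2u)_x=0,\qquad (x,t)\in\mathbb R^2. \tag{1}$$

The equation was integrated by Kaup and Newell [2], and its $N$-fold Darboux transformation can be found in [3]. Chen and Pelinovsky [4] constructed rogue waves on its periodic backgrounds. For the NLS equation, multi-breathers on elliptic backgrounds and their asymptotics were obtained by Feng, Ling and Takahashi [5].

Ling and Tang [1] established the corresponding theory for (1). Their main result expresses the $N$-elliptic localized solution through determinants of Weierstrass sigma functions, with and without an outer derivative [1, Theorems 4 and 9]. They show that it splits into single waves separated by shifted backgrounds [1, Theorems 6, 7 and 10], and they give a condition for symmetry about the origin [1, Theorem 8]. Their proof parameterizes the background, integrates its Lax pair and compares two Bäcklund transformations. It then reduces the matrix entries with the three-term sigma identity and evaluates the limiting determinants by an elliptic Cauchy formula. Feng, Tang and Yu [6] have since followed a similar route for the Fokas–Lenells equation. Shi and Feng [7] treat the Toda, sine-Gordon and NLS equations on elliptic backgrounds by bilinear reduction, also using the elliptic Cauchy determinant.

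Our method comes from finite-gap theory. Deriving a linear equation from the uniqueness of a Baker–Akhiezer function is Krichever's argument [8]. The use of residues to identify the potential with a squared eigenfunction is taken from Krichever [9] and from Dubrovin, Malanyuk, Krichever and Makhankov [10], who treat the nonstationary Schrödinger operator. Our kernel is a Cauchy–Baker–Akhiezer kernel in the sense of Grinevich and Orlov [11]. The link between equations of DNLS type and the constrained modified KP hierarchy is also known [12]. The closest recent work in method is that of Prokofev and Zabrodin [13], who obtain KP solitons on an elliptic background from linear conditions on a torus.

We adapt these ideas to (1) as follows. The spectral parameter $\mu=\lambda^2$ is an elliptic function with two zeros and two poles. We normalize a scalar function $\psi$ at one zero. Its value at the other zero is then a primitive of the solution, and its values at the two poles give the derivative-free form. A short vanishing lemma makes $\psi$ unique for every choice of norming constants, including $0$ and $\infty$. The solution therefore depends smoothly on a compact set of parameters, and the asymptotic analysis reduces to Lipschitz continuity. Besides linear algebra and the residue theorem, we use only the textbook formulas in Appendix A.

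The solution formulas and asymptotic profiles obtained here are exactly those of [1]. The decay rates printed there need a correction, which is explained in Remark 2.

Section 2 constructs $\psi$. Section 3 proves both solution formulas, and Section 4 proves the asymptotics and the symmetry. Section 5, on which the earlier sections do not depend, identifies our solution with the determinants of [1] and with the $N$-fold Darboux transform.

## 2. The elliptic background and a scalar Baker–Akhiezer function

In this section we fix the parameters and construct the function $\psi$.

### 2.1. The parameters

Let $^*$ denote complex conjugation. Let $\Omega=2\omega_1\mathbb Z+2\omega_3\mathbb Z$ be a lattice with $\omega_1>0$ and $\Omega^*=\Omega$, and write $\equiv$ for congruence modulo $\Omega$. Fix $\kappa,\rho$ such that

$$\Re\kappa,\Re\rho\in\{0,\omega_1\},\qquad 2\kappa,\ \rho,\ \rho\pm\kappa\notin\Omega,\qquad \nu_0:=\frac{\mathrm i\wp'(\kappa)}{\wp(\rho)-\wp(\kappa)}>0 .$$

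This covers the three types of background in [1]. We also assume $3\kappa+\rho\notin\Omega$; Remark 1 removes this assumption. Put

$$s_1=\mathrm i\big(2\zeta(\kappa)-\zeta(2\kappa)\big)-\nu_0=\mathrm i\big(\zeta(\kappa+\rho)+\zeta(\kappa-\rho)-\zeta(2\kappa)\big), \tag{2}$$

where the second equality is (A.3), and

$$\xi=x+2s_1t,\qquad A=\frac{\sqrt{\nu_0}\,\sigma(\kappa)}{\sigma(\rho)},\qquad K=\frac{A\,\sigma(\kappa+\rho)\sigma(2\kappa)}{\sigma(3\kappa+\rho)},$$

$$F=\big(\zeta(\kappa+\rho)+\zeta(2\kappa)\big)\xi+\mathrm i\big(\wp(2\kappa)-\wp(\kappa+\rho)\big)t .$$

We use two involutions, which commute modulo $\Omega$, and a conjugation of functions:

$$\hat z=-\kappa-\rho-z,\qquad z^\circ=-z^*,\qquad f^\sharp(z)=f(z^\circ)^* .$$

Then $\sigma^\sharp=-\sigma$, $\zeta^\sharp=-\zeta$, $\wp^\sharp=\wp$, and $\operatorname{Res}_{p^\circ}f^\sharp=-(\operatorname{Res}_pf)^*$. Define

$$\begin{aligned}
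\mu(z)&=\tfrac{\mathrm i}{4}\big(\zeta(z+\kappa)-\zeta(z+\rho)+\zeta(\kappa+\rho)-\zeta(2\kappa)\big),\\
W(z)&=\sigma(z+\kappa)\sigma(z-\kappa),\\
\mathcal E(z)&=\exp\big\{\big(\zeta(z+\kappa)-\zeta(2\kappa)\big)\xi+\mathrm i\big(\wp(z+\kappa)-\wp(2\kappa)\big)t\big\}.
\end{aligned}$$

The function $\mu$ is elliptic of order two and satisfies $\mu(\hat z)=\mu(z)$. Its zeros $\kappa,\hat\kappa$ and its poles $-\kappa,-\rho$ will be called the *marked points*. Each marked point satisfies $p^\circ\equiv p$. Hence $\mu^\sharp=\mu$, since the two functions have the same zeros, poles and residues. By (A.1), $W^\sharp/W$ and $\mathcal E\mathcal E^\sharp$ do not depend on $z$. Moreover,

$$\mathcal E(\kappa)=1,\qquad \mathcal E(\hat\kappa)=e^{-F},\qquad \mu=\tfrac{\mathrm i}{4}\big(w^{-1}-\mathrm is_1+O(w)\big),\quad w:=z+\kappa. \tag{3}$$

The spectral data are points $z_1,\dots,z_N$ and constants $\alpha_1,\dots,\alpha_N$, where $N\ge0$. We write $\hat z_j^\circ=(\hat z_j)^\circ$ and assume that the $4N$ points $z_j,\hat z_j,z_j^\circ,\hat z_j^\circ$ are distinct modulo $\Omega$. In particular, none of them is marked. With any fixed choice of the square roots, set

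$$\mu_j=\mu(z_j),\qquad \Pi=\prod_{j=1}^N\frac{\mu-\mu_j}{\mu-\mu_j^*},\qquad d_0(z)=\sqrt{W(\hat z)},\qquad c_j=\alpha_j\frac{d_0(\hat z_j)}{d_0(z_j)} .$$

The pair $(1,c_j)$ will matter only up to a nonzero factor. We therefore allow $c_j\in\mathbb{CP}^1$, with $c_j=\infty$ standing for the pair $(0,1)$.

### 2.2. The vanishing lemma

For real $\xi,t$, let $\mathcal M$ be the space of functions $f$ such that $f/\mathcal E$ is meromorphic on $\mathbb C$ and $f/\sigma$ is $\Omega$-periodic. By the zeros and poles of $f$ and $f^\sharp$ we mean those of $f/\mathcal E$ and $f^\sharp/\mathcal E^\sharp$, counted modulo $\Omega$. Three facts follow from (A.1).

- The product $\mathcal E(z)\prod_{k=0}^n\sigma(z-a_k)\big/\prod_{k=1}^n\sigma(z-b_k)$ lies in $\mathcal M$ if $\sum a_k-\sum b_k=\xi$.
- If $f,g\in\mathcal M$, then $fg^\sharp/W$ is elliptic.
- At a marked point $p$, the functions $f\in\mathcal M$ and $f^\sharp$ have the same order. For $p\ne-\kappa$ we have $f^\sharp(p)=\gamma_pf(p)^*$, where $\gamma_p\neq0$ depends only on $p$ and $\Omega$.

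We call $f\in\mathcal M$ *admissible* if its poles lie among the marked points and the points $z_j^\circ,\hat z_j^\circ$, and if for every $j$:

**(a)** the poles at $z_j^\circ,\hat z_j^\circ$ are at most simple, and the residues of $f/W$ there form a multiple $r_j(1,c_j^*)$ of $(1,c_j^*)$;

**(b)** $\ell_j(f):=f(z_j)+c_jf(\hat z_j)=0$.

Admissibility is preserved by multiplication by $\mu^{\pm1}$. Since (a) and (b) do not involve $x,t$, it is also preserved by differentiation in $x$ and $t$. Let $V$ be the space of admissible functions with no pole at a marked point.

**Lemma 1.** *If $f,g$ are admissible, the residues of $fg^\sharp/W$ at the marked points add up to zero.*

*Proof.* Condition (a) for $f$ gives

$$\big(\operatorname{Res}_{z_j^\circ}+\operatorname{Res}_{\hat z_j^\circ}\big)\frac{fg^\sharp}{W}=r_j\,\ell_j(g)^*, \tag{4}$$

which vanishes by (b) for $g$. Exchanging $f$ with $g$ and applying $\sharp$ shows that the residues at $z_j,\hat z_j$ cancel as well. The sum of all residues of an elliptic function is zero. ∎

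**Lemma 2.** *If $f\in V$ vanishes at $\kappa$ or at $-\kappa$, then $f=0$.*

*Proof.* Among the marked points, $ff^\sharp/W$ can have poles only at $\pm\kappa$. These poles are simple, and each is present exactly when $f$ does not vanish there. By Lemma 1, $f$ vanishes at both points.

Consequently $\mu ff^\sharp/W$ is regular at all marked points except for a possible simple pole at $-\rho$. Lemma 1 gives $f(-\rho)=0$. Thus $\mu f$ lies in $V$, and it again vanishes at $\kappa$. By induction $\mu^nf\in V$ for every $n$. So $f$ has a zero of infinite order at $-\rho$, and $f=0$. ∎

### 2.3. The determinant representation

For $a\not\equiv\xi,z_j^\circ,\hat z_j^\circ$, define

$$\mathcal C_a(z,q)=\frac{\sigma(z-a)\,\sigma(z-q+a-\xi)}{\sigma(q-a)\,\sigma(a-\xi)\,\sigma(z-q)}\,\frac{\mathcal E(z)}{\mathcal E(q)}\,W(q),\qquad \chi_j^a(z)=\mathcal C_a(z,z_j^\circ)+c_j^*\,\mathcal C_a(z,\hat z_j^\circ),$$

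$$\mathbf G(a)=\big(\ell_i(\chi_j^a)\big)_{1\le i,j\le N},\qquad \tau(a)=\sigma(\xi-a)\det\mathbf G(a). \tag{5}$$

The function $\chi_j^a\in\mathcal M$ vanishes at $a$. Its only possible poles are $z_j^\circ,\hat z_j^\circ$, where $\chi_j^a/W$ has residues $1,c_j^*$. The values $a=\pm\kappa$ are always allowed, because $\xi\equiv\pm\kappa$ with real $\xi$ would imply $\kappa\equiv\kappa^*\equiv-\kappa$.

**Proposition 1.** *For all real $\xi,t$ and all $c\in(\mathbb{CP}^1)^N$ we have $\tau(\kappa)\ne0$. The singularity of $\tau(a)$ at $a\equiv\xi$ is removable, and*

$$\psi(z)=\mathcal E(z)\,\frac{\tau(z)}{\tau(\kappa)}$$

*is the only element of $V$ with $\psi(\kappa)=1$. It depends smoothly on $(\xi,t,c)$.*

*Proof.* A nonzero null vector of $\mathbf G(\kappa)$ would give a nonzero combination of the $\chi_j^\kappa$ that lies in $V$ and vanishes at $\kappa$. Lemma 2 excludes this, so $\tau(\kappa)\ne0$.

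Let $f_0=\sigma(\xi-z)\mathcal E(z)$. An element of $\mathcal M$ without poles is a multiple of $f_0$, since its quotient by $f_0$ is elliptic with at most one simple pole. Hence a change of $a$ changes $\chi_j^a$ by a multiple of $f_0$, and the bordered determinant

$$\Psi(z)=\det\begin{pmatrix}f_0(z)&\big(\chi_j^a(z)\big)_j\\ \big(\ell_i(f_0)\big)_i&\mathbf G(a)\end{pmatrix} \tag{6}$$

does not depend on $a$. It lies in $V$, because applying $\ell_i$ produces two equal rows.

The choice $a=z$ gives $\Psi=\mathcal E\tau$. The choice $a=\kappa$ shows that $\Psi/\Psi(\kappa)$ is smooth in $(\xi,t,c)$, where we use the pair $(1/c_j,1)$ near $c_j=\infty$. Uniqueness follows from Lemma 2. ∎

## 3. N-elliptic localized solutions

In this section we prove both solution formulas. The case $N=0$ is included, and it gives the background

$$u_0=A\,\frac{\sigma(\xi+\kappa)\sigma(\xi+\rho)}{\sigma^2(\xi-\kappa)}\,e^{-F},\qquad u_0(0,0)=\sqrt{\nu_0}. \tag{7}$$

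**Theorem 1 (The two forms of the N-elliptic localized solution).** *The function*

$$u_N=-K\left(\frac{\tau(\hat\kappa)}{\tau(\kappa)}\,e^{-F}\right)_{\!\xi}=A\prod_{j=1}^N\frac{\mu_j}{\mu_j^*}\cdot\frac{\tau(-\kappa)\,\tau(-\rho)}{\tau(\kappa)^2}\,e^{-F} \tag{8}$$

*is a smooth solution of (1) on $\mathbb R^2$.*

*Proof.* Define $u_N=-K\psi_x(\hat\kappa)$. By Proposition 1 and (3), this is smooth and equals the first expression in (8). In this proof, $t$-derivatives are taken at fixed $x$. All $x$- and $t$-derivatives of $\psi$ vanish at $\kappa$.

*Step 1: the two forms agree.* Consider

$$H(z)=\frac{\psi(z)\psi_x(\hat z)-\psi_x(z)\psi(\hat z)}{\mathcal E(z)\mathcal E(\hat z)\,\sigma(z+\kappa)\sigma(z+\rho)\,\mu(z)\,\Pi(z)} .$$

The numerator divided by $\mathcal E(z)\mathcal E(\hat z)$ has the quasi-periodicity of $\sigma(\xi-z)\sigma(\xi-\hat z)$, so $H$ is elliptic.

Both $\psi$ and $\psi_x$ satisfy (b), so the numerator vanishes at $z_j,\hat z_j$. Both satisfy (a), so its poles at $z_j^\circ,\hat z_j^\circ$ are at most simple. Thus $H$ has poles only at the marked points, and these are at most simple.

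Since $H(\hat z)=-H(z)$, the residues at $\kappa$ and $\hat\kappa$ are equal, as are those at $-\kappa$ and $-\rho$. Therefore $\operatorname{Res}_\kappa H+\operatorname{Res}_{-\kappa}H=0$, that is,

$$\frac{\psi_x(\hat\kappa)\,e^{F}}{\sigma(2\kappa)\sigma(\kappa+\rho)\,\mu'(\kappa)\,\Pi(\kappa)}+\frac{4\mathrm i\,\tau(-\kappa)\tau(-\rho)}{\sigma(\rho-\kappa)\,\tau(\kappa)^2}=0 .$$

Here $\Pi(\kappa)=\prod_j\mu_j/\mu_j^*$, and (A.2) gives

$$4\mathrm i\mu'(\kappa)=\wp(2\kappa)-\wp(\kappa+\rho)=\frac{\sigma(3\kappa+\rho)\sigma(\rho-\kappa)}{\sigma^2(2\kappa)\sigma^2(\kappa+\rho)} .$$

This proves the second equality in (8).

*Step 2: a linear equation.* By Lemma 2, $\psi$ does not vanish at $-\kappa$. The form of $\mathcal E$ then gives

$$\frac{\psi_x}{\psi}=\frac1w-\mathrm i(s_1+\nu)+O(w),\qquad \frac{\psi_t}{\psi}=\frac{\mathrm i}{w^2}+\frac{2s_1}{w}+O(1), \tag{9}$$

where the first expansion defines $\nu(x,t)$. Also $\psi_{xx}/\psi=(\psi_x/\psi)^2+O(1)$. So the admissible function $\mathrm i\psi_t+\psi_{xx}+2\mathrm i\nu\psi_x$ has no pole at $-\kappa$ and belongs to $V$. It vanishes at $\kappa$, and Lemma 2 yields

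$$\mathrm i\psi_t+\psi_{xx}+2\mathrm i\nu\psi_x=0. \tag{10}$$

*Step 3: $\nu=|u_N|^2$.* Put $P=-\gamma_\kappa/\sigma(2\kappa)$. At $\kappa$, the function $\psi\psi^\sharp/W$ has residue $-P$, while $\psi\psi_x^\sharp/W$ is regular. Lemma 1 determines their residues at $-\kappa$. Since $\psi_x^\sharp/\psi^\sharp=-w^{-1}+O(1)$, we obtain

$$\frac{\psi\psi^\sharp}{W}=\frac Pw+O(1),\qquad \frac{\psi\psi_x^\sharp}{W}=-\frac{P}{w^2}+O(1). \tag{11}$$

By (3) and (9), $\psi_x/(\mu\psi)=-4\mathrm i\big(1-\mathrm i\nu w+O(w^2)\big)$. Hence $\psi_x\psi_x^\sharp/(\mu W)$ has residue $4P\nu$ at $-\kappa$. It is regular at $\kappa$ and $-\rho$, so Lemma 1 gives

$$4P\nu+\frac{\gamma_{\hat\kappa}\,|\psi_x(\hat\kappa)|^2}{\mu'(\hat\kappa)W(\hat\kappa)}=0. \tag{12}$$

Thus $\nu=C_0|u_N|^2$, where $C_0$ depends only on $\Omega,\kappa,\rho$.

To find $C_0$, take $N=0$ and $\xi=t=0$. Then $\psi_x/\psi=\zeta(w)-\zeta(2\kappa)-\zeta(z)+\zeta(\kappa)$, so $\nu=\nu_0$ by (2) and (9). Comparison with (7) gives $C_0=1$.

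Finally, set $z=\hat\kappa$ in (10) and apply $-K\partial_x$. The result is (1). ∎

**Remark 1.** Section 2 uses $3\kappa+\rho\notin\Omega$ only to define $K$. The second form in (8) is therefore smooth as $\rho$ moves vertically through a point with $3\kappa+\rho\in\Omega$. By continuity it remains a solution there, and Lemma 3 and Theorem 3 below remain valid for it. The proof of Theorem 2 is unchanged.

Similarly, if some of the points $z_j,\hat z_j$ coincide, equation (1) and the exact identities of this paper persist wherever their denominators are nonzero. If $z_i\equiv z_j^\circ$ or $z_i\equiv\hat z_j^\circ$, the matrix entries are undefined, both here and in [1].

## 4. Asymptotic analysis of the N-elliptic localized solutions

In this section we compare solutions with different data by multiplying $\psi$ by an explicit factor. We write $u_N(\xi,t;c)$ or $u_N(\xi,t;\alpha)$ to display the constants, and put

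$$q_j=z_j^\circ,\qquad y(z)=\tfrac14\mu'(z),\qquad \beta_j=(\kappa+\rho+2z_j)\frac{\zeta(\omega_1)}{\omega_1}-\zeta(z_j+\kappa)-\zeta(z_j+\rho).$$

**Lemma 3.** (i) *For $n\in\mathbb Z$ there is a number $\vartheta$ of modulus one, independent of $\xi$ and $c$, such that*

$$u_N(\xi+2n\omega_1,t;c)=\vartheta\,u_N(\xi,0;c'),\qquad c_j'=c_j\,e^{2n\omega_1\beta_j+16y(z_j)t}.$$

(ii) *Suppose that $c_N=0$ and $(p,q)=(z_N,q_N)$, or that $c_N=\infty$ and $(p,q)=(\hat z_N,\hat q_N)$. Let*

$$h(z)=\frac{\sigma(z-p)}{\sigma(z-q)}\,e^{(p-q)\zeta(z+\kappa)} .$$

*Then $|h(\hat\kappa)|=|h(\kappa)|$, and*

$$u_N(\xi,t;c)=\frac{h(\hat\kappa)}{h(\kappa)}\,u_{N-1}(\xi-p+q,t;c'),\qquad c_j'=c_j\frac{h(\hat z_j)}{h(z_j)}\quad(j<N).$$

*Proof.* For (i), take

$$h(z)=\exp\big\{2n\big(\omega_1\zeta(z+\kappa)-\zeta(\omega_1)z\big)+\mathrm i\wp(z+\kappa)t\big\},$$

so that again $c_j'=c_jh(\hat z_j)/h(z_j)$. In (ii), note that $p-q=\pm2\Re z_N$ is real and that $q\equiv p^\circ$.

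In both cases $h$ is $\Omega$-periodic by (A.1), and $hh^\sharp$ has no singularities. So $hh^\sharp$ is constant. It follows that $|h(\hat\kappa)|=|h(\kappa)|$ and that $h(z^\circ)$ is proportional to $1/h(z)^*$. Multiplication by $h$ therefore turns conditions (a), (b) with $c_j'$ into the same conditions with $c_j$. In (ii), the zero at $p$ and the pole at $q$ supply the conditions for $j=N$.

Let $\tilde\psi$ be the function of Proposition 1 for the data on the right-hand side. The exponential part of $h$ accounts for the change in $(\xi,t)$, so $h\tilde\psi$ lies in the space $V$ of the left-hand side. By uniqueness, $\psi=h\tilde\psi/h(\kappa)$. Now apply $-K\partial_\xi$ at $z=\hat\kappa$. ∎

Assume from now on that $0<|\alpha_j|<\infty$. When $\Re\beta_j>0$, the $j$-th wave has velocity $v_j=-16\,\Re y(z_j)/\Re\beta_j$.

**Theorem 2 (The asymptotic solutions).** *Suppose that $\Re\beta_j>0$ for all $j$. Let $J\subset\{1,\dots,N\}$, and let $u_J$ denote the solution (8) built from the points $z_j$, $j\in J$. Given $(\xi,t)$, choose signs $\epsilon_i=\pm1$ with $\epsilon_i(\xi-v_it)\ge0$ for $i\notin J$, and put*

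$$\delta=\sum_{i\notin J}\epsilon_i(z_i+z_i^*),\qquad \Delta(z)=\prod_{i\notin J}\left(\frac{\sigma(z-z_i)\,\sigma(\hat z+z_i^*)}{\sigma(\hat z-z_i)\,\sigma(z+z_i^*)}\right)^{\epsilon_i},$$

$$T(z)=\Delta(z)\,e^{(\zeta(z+\kappa)+\zeta(z+\rho))\delta}.$$

*Then $|T(\kappa)|=1$, and there is a constant $C_1$, independent of $(\xi,t)\in\mathbb R^2$, such that*

$$\Big|u_N(\xi,t;\alpha)-T(\kappa)\,u_J\big(\xi+\delta,t;(\alpha_jT(z_j))_{j\in J}\big)\Big|\le C_1\sum_{i\notin J}e^{-\Re\beta_i\,|\xi-v_it|}. \tag{13}$$

*Proof.* For $i\notin J$, replace $c_i$ by $0$ if $\epsilon_i=-1$ and by $\infty$ if $\epsilon_i=1$. Call the result $\tilde c$. Remove these indices one at a time by Lemma 3(ii). The shifts add up to $\delta$, and the quotients $h(\hat z)/h(z)$ multiply to $T(z)$. Hence $|T(\kappa)|=1$, and the second term in (13) equals $u_N(\xi,t;\tilde c)$.

Write $\xi=\xi_0+2n\omega_1$ with $\xi_0\in[0,2\omega_1]$. By Lemma 3(i), the left side of (13) equals $|u_N(\xi_0,0;c')-u_N(\xi_0,0;\tilde c')|$, where

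$$|c_i'|=|c_i|\,e^{\Re\beta_i(\xi-\xi_0-v_it)} .$$

So the chordal distance from $c'$ to $\tilde c'$ is at most a constant times the sum in (13). By Proposition 1, $u_N(\xi_0,0;c)$ is smooth on the compact manifold $[0,2\omega_1]\times(\mathbb{CP}^1)^N$. It is therefore Lipschitz, and (13) follows. ∎

Now let $v_1<\dots<v_N$, as in [1]. Since $\Re\beta_j$ and $\Re y(z_j)$ are $\Omega$-periodic in $z_j$ and change sign under $z_j\mapsto\hat z_j$, the hypotheses of [1] already force the points $z_j,\hat z_j$ to be distinct. Two choices of $J$ give the asymptotic theorems of [1].

*Along the lines $L_k^\pm$.* Here $\xi-v_kt$ is bounded and $t\to\pm\infty$. Take $J=\{k\}$ and $\epsilon_i=\pm\operatorname{sgn}(k-i)$. Then

$$u_N=T(\kappa)\,u_{\{k\}}\big(\xi+\delta,t;\alpha_kT(z_k)\big)+O\big(e^{-\min_{i\ne k}\Re\beta_i|v_i-v_k|\,|t|}\big). \tag{14}$$

The numbers $\delta$, $\Delta(z_k)$ and $\Delta(\kappa)$ are the constants $z_{N,L_k^\pm}$, $\Delta_{N,L_k^\pm}$ and $C_{N,L_k^\pm}$ of [1]. The exponential in $T$ does not appear in the profiles printed there, because they leave $\xi$ unshifted in their exponential factors. The two forms of $u_{\{k\}}$ give Theorems 6 and 10 of [1]. The spectral point $z_k$ is the same at both ends, so the collisions are elastic.

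*In the regions $R_k^\pm$.* Here $\epsilon_i=\pm1$ for $i<k$ and $\epsilon_i=\mp1$ for $i\ge k$. Taking $J=\emptyset$ gives the shifted background of [1, Theorem 7]:

$$u_N=\Delta(\kappa)\,A\,\frac{\sigma(\xi+\delta+\kappa)\,\sigma(\xi+\delta+\rho)}{\sigma^2(\xi+\delta-\kappa)}\,e^{-F(\xi,t)}+O\big(e^{-\min_i\Re\beta_i|\xi-v_it|}\big). \tag{15}$$

**Remark 2.** In [1], the decay rate in both cases is printed as $\min_{i\ne k}|\beta_i(v_i-v_k)|$. The terms discarded in the proofs there have size $e^{-\Re\beta_i|\xi-v_it|}$, which gives the rates in (14) and (15). The printed rate cannot be read literally. Replacing $z_i$ by $z_i+2\omega_3$ and rescaling $\alpha_i$ leaves $u_N$ unchanged but adds $\pm2\pi\mathrm i/\omega_1$ to $\beta_i$. Also, the error in $R_k^\pm$ must depend on the distance to the bounding lines, where the waves are located.

**Theorem 3 (The symmetry property).** *We have $u_N(\xi,t;\alpha_1^{-1},\dots,\alpha_N^{-1})=u_N(-\xi,-t;\alpha)^*$. In particular, $u_N(\xi,t)=u_N^*(-\xi,-t)$ if every $\alpha_j=\pm1$.*

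*Proof.* Let $f=\psi(\,\cdot\,;-\xi,-t;\alpha)$ and $g=\Pi f^\sharp$. Then $g$ belongs to $\mathcal M$ at $(\xi,t)$, and its only possible poles are simple ones at $z_j^\circ,\hat z_j^\circ$. Since $\mu'(\hat z)=-\mu'(z)$, conditions (a) and (b) for $f$ give

$$\big(g(z_j),g(\hat z_j)\big)\in\mathbb C\,\big(W(z_j),-c_jW(\hat z_j)\big),\qquad \Big(\operatorname{Res}_{z_j^\circ}\frac gW,\operatorname{Res}_{\hat z_j^\circ}\frac gW\Big)\in\mathbb C\,\Big(\frac{c_j}{W(z_j)},\frac1{W(\hat z_j)}\Big)^{\!*}.$$

These are conditions (b) and (a) with the constant $W(z_j)/(c_jW(\hat z_j))$, which corresponds to $\alpha_j^{-1}$. By uniqueness,

$$\psi(\hat\kappa;\xi,t;\alpha^{-1})=\frac{g(\hat\kappa)}{g(\kappa)}=\frac{\gamma_{\hat\kappa}}{\gamma_\kappa}\,f(\hat\kappa)^* .$$

Differentiating in $\xi$ gives the claim up to a factor that depends only on $\Omega,\kappa,\rho$. The factor is $1$, because $u_0(0,0)=\sqrt{\nu_0}$ is real and nonzero. ∎

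## 5. The equivalence with the Darboux–Bäcklund forms

In this section we check that (8) is the solution of [1], with the same parameters. The coefficient of $t$ in $F$ is written $16\mathrm i\alpha_4$ in [1]. It agrees with ours, since only one value of this coefficient makes (7) a solution.

The formulas of [1] involve the functions

$$E(z)=e^{\frac12(\zeta(z+\kappa)+\zeta(z+\rho))\xi-8y(z)t-\frac12F},\qquad \lambda(z)=\frac{\sigma(z-\kappa)\,d_0(z)}{k_0\,\sigma(z+\rho)\,d_0(\hat z)},\qquad k_0=2A\sigma(\kappa+\rho).$$

Both $E/\mathcal E$ and $\lambda$ are invariant under $z\mapsto\hat z$. By (A.2), $k_0^2=4\mathrm i\,\sigma(2\kappa)\sigma(\kappa+\rho)/\sigma(\rho-\kappa)$. Comparing zeros, poles and the residue at $-\kappa$ gives

$$\lambda^2=\frac{\sigma(z-\kappa)\sigma(z-\hat\kappa)}{k_0^2\,\sigma(z+\kappa)\sigma(z+\rho)}=\mu. \tag{16}$$

### 5.1. The determinant formulas

Theorems 4 and 9 of [1] state that

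$$u_N=\left(K\Big(-\frac{\sigma(\xi-\hat\kappa)}{\sigma(\xi-\kappa)}\Big)^{1-N}\frac{\det\mathbf B^{(1)}}{\det\mathbf B^{(2)}}e^{-F}\right)_{\!\xi}=u_0\Big(-\frac{\sigma^2(\xi-\kappa)}{\sigma(\xi+\kappa)\sigma(\xi+\rho)}\Big)^{N}\frac{\det\mathbf B^{(3)}\det\mathbf B^{(5)}}{\det\mathbf B^{(4)}\det\mathbf B^{(6)}}. \tag{17}$$

We first restate the six matrices. The arguments $z_j^*,\check z_j$ of [1] are our $-q_j,-\hat q_j$. Since $\hat z_j^\circ=\hat q_j+2\Re(\kappa+\rho)$, formula (A.1) shows that the case-dependent factors of [1] are

$$I_0=\mathcal E(\hat z_j^\circ)/\mathcal E(\hat q_j),\qquad I_j=-\sigma(\hat z_j^\circ)/\sigma(\hat q_j). \tag{18}$$

Each matrix has entries $\sum_{p\in\{z_i,\hat z_i\}}\sum_{q\in\{q_j,\hat q_j\}}X_pY_q\,S(p,q)$, with weights

$$\begin{aligned}X_{z_i}&=d_0(z_i)E(z_i),& X_{\hat z_i}&=\alpha_id_0(\hat z_i)E(\hat z_i),\\ Y_{q_j}&=I_j\,d_0(\hat z_j)^*E(z_j)^*,& Y_{\hat q_j}&=-\alpha_j^*I_0\,d_0(z_j)^*E(\hat z_j)^*.\end{aligned}$$

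Put $S_a(p,q)=\sigma(p-a)\,\sigma(p-q+a-\xi)\,\sigma(q-\hat a)/\sigma(p-q)$. After regrouping the factors in [1], the kernels $S$ are as follows.

| $\mathbf B^{(1)}$ | $\mathbf B^{(2)},\ \mathbf B^{(4)}$ | $\mathbf B^{(3)}$ | $\mathbf B^{(5)}$ | $\mathbf B^{(6)}$ |
|---|---|---|---|---|
| $-S_{\hat\kappa}$ | $S_\kappa$ | $-k_0^2\lambda(z_i)\lambda(q_j)S_{-\kappa}$ | $k_0\lambda(q_j)S_{-\rho}$ | $S_\kappa/(k_0\lambda(z_i))$ |

Here the sign of $\lambda(q_j)$ is fixed by $d_0(\hat q_j)/d_0(q_j)=I_jd_0(\hat z_j)^*/d_0(z_j)^*$.

**Proposition 2.** *The two expressions in (17) equal the two expressions in (8).*

*Proof.* Let $\mathbf B(a)$ be the matrix with kernel $S_a$, and let $D_j(a)=\sigma(q_j-a)\sigma(q_j-\hat a)$. For $q\in\{q_j,\hat q_j\}$,

$$S_a(p,q)=\sigma(a-\xi)\,D_j(a)\,\frac{\mathcal E(q)}{\mathcal E(p)W(q)}\,\mathcal C_a(p,q).$$

The row weights $X_p/\mathcal E(p)$ are proportional to $(1,c_i)$.

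For the columns, note that $\mathcal C_a(p,q)/\sigma(q)$ and $W(q)/\sigma^2(q)$ are periodic in $q$. By (18), the weights of $\mathcal C_a(p,z_j^\circ)$ and $\mathcal C_a(p,\hat z_j^\circ)$ are therefore

$$I_j\,\frac{d_0(\hat z_j)^*E(z_j)^*\,\mathcal E(z_j^\circ)}{W(z_j^\circ)}\qquad\text{and}\qquad I_j\,\frac{\alpha_j^*d_0(z_j)^*E(\hat z_j)^*\,\mathcal E(\hat z_j^\circ)}{W(\hat z_j^\circ)} .$$

They are proportional to $(1,c_j^*)$, because $\mathcal E\mathcal E^\sharp$ and $W^\sharp/W$ are constant and $W(z)=d_0(\hat z)^2$. Hence

$$\det\mathbf B(a)=\Theta\,\sigma(\xi-a)^{N-1}\,\tau(a)\prod_jD_j(a),$$

with $\Theta\ne0$ independent of $a$. We have $D_j(\hat a)=D_j(a)$, and (16) gives $D_j(\kappa)/D_j(-\kappa)=k_0^2\mu_j^*$. Substitution in (17) yields (8). ∎

### 5.2. The N-fold Darboux transform

In [1], the solution is introduced as $u_0+\mathrm i\big(\phi^{(2)\dagger}\mathbf M^{-1}\phi^{(1)}\big)_x$, where $\lambda_i=\lambda(z_i)$ and

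$$\mathbf M_{ij}=\frac{2\lambda_i\lambda_j^*\big(\lambda_i\phi_i^{(1)}\phi_j^{(1)*}+\lambda_j^*\phi_i^{(2)}\phi_j^{(2)*}\big)}{\mu_j^*-\mu_i}.$$

The vector $\phi_i$ is the value of $-d_0(E/\mathcal E)\,(\psi_0,\psi_1/\lambda)^T$ at $z_i$ plus $\alpha_i$ times its value at $\hat z_i$, with

$$\psi_0=\frac{\sigma(\xi-z)}{\sigma(\xi-\kappa)}\,\mathcal E(z),\qquad \psi_1=\frac{\mathrm i\,\sigma(z-\kappa)\,\sigma(\xi+\hat z)}{k_0\,\sigma(z+\rho)\,\sigma(\xi+\kappa)}\,e^{F}\mathcal E(z).$$

**Proposition 3.** *We have $u_N=u_0+\mathrm i\big(\phi^{(2)\dagger}\mathbf M^{-1}\phi^{(1)}\big)_x$.*

*Proof.* The quantity $\phi^{(2)\dagger}\mathbf M^{-1}\phi^{(1)}$ is unchanged when any $\phi_i$ is rescaled. So we may take $\phi_i^{(1)}=\ell_i(\psi_0)$ and $\lambda_i\phi_i^{(2)}=\ell_i(\psi_1)$.

Both $\psi_0$ and $\psi_1$ lie in $\mathcal M$, and $\psi_1(\hat\kappa)=\mathrm i/(2K)$. By (12) with $C_0=1$, the residue of $\psi_1\psi_1^\sharp/(\mu W)$ at $\hat\kappa$ is $-P$.

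The function $(\mu_j^*-\mu)\chi_j^\kappa$ vanishes at $\kappa$, and its only possible poles are simple ones at $-\kappa,-\rho$. Remove these poles by subtracting multiples of $\mu\psi_0$ and $\psi_1$. What remains is a multiple of $\psi_0$ that vanishes at $\kappa$, so

$$(\mu_j^*-\mu)\chi_j^\kappa=a_j\,\mu\psi_0+b_j\,\psi_1$$

for some $a_j,b_j$ independent of $z$. Sum the residues of $\chi_j^\kappa\psi_0^\sharp/W$ and of $\chi_j^\kappa\psi_1^\sharp/(\mu W)$, using (4) and the case $N=0$ of (11). This gives $Pa_j=\ell_j(\psi_0)^*$ and $Pb_j=\ell_j(\psi_1)^*$. Consequently

$$2P\lambda_j^*\,\mathbf G_{ij}(\kappa)=\mathbf M_{ij},\qquad 2P\lambda_j^*\,\chi_j^\kappa(\hat\kappa)=\mathrm i\phi_j^{(2)*}/K .$$

The Schur complement in (6), with $a=\kappa$, now reads

$$\psi(\hat\kappa)=\psi_0(\hat\kappa)-\frac{\mathrm i}{K}\,\phi^{(2)\dagger}\mathbf M^{-1}\phi^{(1)} .$$

Applying $-K\partial_x$ completes the proof. ∎

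## 6. Conclusions

The determinant formulas, asymptotic profiles and symmetry found by Ling and Tang all follow from the uniqueness of one scalar function. Their six determinants are, up to explicit factors, the values of a single function $\tau$ at the zeros and poles of $\mu$. Because the vanishing lemma holds on all of $(\mathbb{CP}^1)^N$, it also gives global regularity and the uniform estimate (13). We have compared the two Bäcklund forms only on elliptic backgrounds. Their equivalence for an arbitrary seed [1, Theorem 2] is neither used nor reproved here.

## Appendix A. Weierstrass functions

We use the following classical facts [14, Chapter XX]. The function $\sigma$ is odd and entire, has simple zeros exactly on $\Omega$, and satisfies $\sigma'(0)=1$. Further, $\zeta=\sigma'/\sigma=z^{-1}+O(z^3)$ and $\wp=-\zeta'$. If $\Omega^*=\Omega$, all three functions commute with complex conjugation. For $k=1,3$,

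$$\begin{gathered}\sigma(z+2\omega_k)=-e^{2\zeta(\omega_k)(z+\omega_k)}\sigma(z),\qquad \zeta(z+2\omega_k)=\zeta(z)+2\zeta(\omega_k),\\ \zeta(\omega_1)\omega_3-\zeta(\omega_3)\omega_1=\pm\frac{\pi\mathrm i}{2}.\end{gathered} \tag{A.1}$$

The remaining formulas are needed only to evaluate constants:

$$\wp(a)-\wp(b)=-\frac{\sigma(a+b)\sigma(a-b)}{\sigma^2(a)\sigma^2(b)},\qquad \wp'(a)=-\frac{\sigma(2a)}{\sigma^4(a)}, \tag{A.2}$$

$$\zeta(a+b)+\zeta(a-b)-2\zeta(a)=\frac{\wp'(a)}{\wp(a)-\wp(b)}. \tag{A.3}$$
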